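\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}

\newcommand{\D}{\Diamond}
\newcommand{\K}{\mathbf{K}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ok}{\operatorname{ok}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\tl}{\triangleleft}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\PS}{\textup{\textsc{PSpace}}}
\newcommand{\ET}{\textup{\textsc{ExpTime}}}
\newcommand{\NET}{\textup{\textsc{NExpTime}}}
\newcommand{\ES}{\textup{\textsc{ExpSpace}}}
\newcommand{\TW}{\textup{\textsc{Tower}}}

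\title{The Complexity of Modal Logics of Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n<m$, a density axiom and the condition it imposes on a binary relation $R$ are
\[ \D^n p\rightarrow\D^m p\qquad\mbox{and}\qquad R^n\subseteq R^m, \]
where powers are taken under composition. Ordinary density is the case $n=1$, $m=2$. An extension of $\K$ by such an axiom is known to be decidable, but the complexity has been open, even for ordinary density.

We prove that the logic of ordinary density is \PS-complete, and we determine the complexity for every finite set of density axioms. The logic is always \PS-complete, \ET-complete or \TW-complete, and an arithmetical test on the exponents tells which. The upper bounds in the first two cases come from a finite representation built out of recursively defined predicates, resembling a construction of Hirsch and \v Semrl. The third case includes $\K\oplus\D^2p\rightarrow\D^3p$. This logic has no elementary decision procedure, contrary to a published \ES\ upper bound.
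\end{abstract}

\section{Introduction and Motivation}

A frame $(W,R)$ is dense if every edge $(x,y)$ has a witness $z$ with $(x,z),(z,y)\in R$. The usual polynomial space algorithm for $\K$ \cite{Lad77} explores a tree model one branch at a time, and stops at the modal depth of the input. Over dense frames this does not work as it stands. The edge $(x,z)$ needs a witness of its own, and so on, which produces an infinite path all of whose points are successors of $x$. Each edge of that path produces a further infinite path. How much harder does this make the satisfiability problem?

More generally, let $\Gamma$ be a finite set of pairs $(n,m)$ with $0\leq n<m$. A \emph{$\Gamma$-frame} satisfies $R^n\subseteq R^m$ for every $(n,m)\in\Gamma$, where $R^0$ is the identity. We write $\Sat(\Gamma)$ for the set of modal formulas satisfiable in some $\Gamma$-frame. By Sahlqvist's theorem these are the formulas consistent with $\K\oplus\set{\D^np\rightarrow\D^mp:(n,m)\in\Gamma}$, see \cite{BRV01}. The axioms are among the modal reduction principles, whose decision problems are discussed in \cite{WZ07}.

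When $n\leq 1$, filtration \cite{Gab72} puts the problem in \NET. Balbiani and Gasquet \cite{BG25} lowered this to \ET\ for ordinary density, and obtained \PS\ for a bimodal logic of weak density. Gasquet \cite{Gas26} has since studied the conditions $R\subseteq R^m$ with modal depth as a parameter. When $n\geq 2$, decidability was a long-standing question, answered by Ostropolski-Nalewaja and Lyon \cite{OL24}, who state an \ES\ upper bound. Knudstorp \cite{Knu25} proved the finite model property, which gives a second proof of decidability. To our knowledge the best lower bound for any of these logics is the \PS-hardness that follows from \cite{Lad77}.

Our main result, Theorem~\ref{thm:main}, gives the complexity of $\Sat(\Gamma)$ for every $\Gamma$. In particular,
\begin{itemize}
\item $\K\oplus\D p\rightarrow\D^mp$ is \PS-complete for all $m\geq 2$,
\item $\K\oplus\set{\D p\rightarrow\D^3p,\;\D p\rightarrow\D^4p}$ is \ET-complete,
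\item $\K\oplus\D^np\rightarrow\D^mp$ is \TW-complete for all $m>n\geq 2$.
\end{itemize}
By the space hierarchy theorem, the last item shows that the \ES\ bound of \cite{OL24} cannot hold. The decidability result of that paper is unaffected.

The algorithm has a parallel in the representation theory of ordered semigroups. There, too, one has to supply witnesses for compositions without adding points for ever. Zarecki\u\i\ \cite{Zar59} did so by using the elements of the semigroup as points. For semigroups with demonic refinement, Hirsch and \v Semrl \cite{HS20} define auxiliary predicates by recursion, show by induction that every representation respects them, and then use the predicates themselves to define the edges of a finite representation. Their points are of several kinds, and a witness may be of a kind on which fewer conditions are checked. Our presentation in Section~\ref{sec:upper} follows this pattern. Our points are sets of formulas, and the kind of a point is a rank which limits the depth of the formulas checked there. Our predicates shrink with each stage, as in Pratt's elimination of types \cite{Pra79}. The new observation is that when an edge is split, at most one of the resulting edges has as high a total rank as the original. With one axiom this leaves a reachability problem at each level. With two it leaves a game, and Section~\ref{sec:exp} shows that the game cannot be avoided.

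The non-elementary bound of Section~\ref{sec:tower} uses Stockmeyer's yardsticks \cite{Sto74}. Nesting them along a modality is familiar from logics of knowledge and time and from products of modal logics \cite{HV89,GKWZ03}. Our task is to obtain both dimensions from a single relation and a single inclusion.

The classification is stated in the following terms.

\begin{definition}\label{def:crit}
Let $\Gamma_1=\set{(n,m)\in\Gamma:n\leq 1}$ and let $M$ be the submonoid of $(\nats,+)$ generated by $\set{m-n:(n,m)\in\Gamma_1}$. A pair $(n,m)\in\Gamma$ is \emph{critical} if $m-n\notin M$. An element of $M$ is \emph{irreducible} if it is non-zero and not a sum of two non-zero elements of $M$. An irreducible $e$ is \emph{essential} if $(0,e)\notin\Gamma$.
\end{definition}

A critical pair has $n\geq 2$, and if $e$ is essential then $(1,1+e)\in\Gamma$. In any frame the set $\set{e:R\subseteq R^{1+e}}$ is closed under addition, and it contains every $e$ with $R^0\subseteq R^e$. Hence
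\begin{equation}\label{eq:noncrit}
\mbox{a $\Gamma_1$-frame satisfies $R^n\subseteq R^m$ for all non-critical $(n,m)\in\Gamma$.}
\end{equation}

Throughout, paths may repeat points, and the length $|\pi|$ of a path is its number of edges. Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-\ES\ allows space $\exp_k(f(|w|))$ on input $w$, for a polynomial $f$. The class \TW\ allows time $\exp_{f(|w|)}(1)$ for an elementary $f$, and completeness for it is with respect to elementary reductions \cite{Sch16}.

\section{Deciding Density in Polynomial Space}\label{sec:upper}

In this section it costs nothing to allow several modalities and converse. Let $A$ be a finite alphabet with an involution $a\mapsto\bar a$, which may have fixed points. For a word $w=b_1\cdots b_l$ let $\bar w=\bar b_l\cdots\bar b_1$. A frame has a relation $R_a$ for each $a\in A$, with $R_{\bar a}$ the converse of $R_a$. We write $R_w=R_{b_1};\cdots;R_{b_l}$, and $R_\varepsilon$ is the identity.

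A \emph{rule} is an expression $u\leq w$ where $u\in A\cup\set\varepsilon$ and $w$ is a non-empty word. It holds in a frame if $R_u\subseteq R_w$. Let $\Delta$ be a finite set of rules which contains $\bar u\leq\bar w$ whenever it contains $u\leq w$. A \emph{$\Delta$-frame} is one where all these rules hold.

Fix a formula $\varphi$ of modal depth $D$, built from variables by $\neg$, $\wedge$ and $\dia a$ for $a\in A$. For $0\leq r\leq D$ let $\Sigma_r$ be the set of its subformulas of depth at most $r$. A \emph{point} of \emph{rank} $r$ is a pair $x=(r,\Phi)$ where $\Phi\subseteq\Sigma_r$ and, for formulas in $\Sigma_r$,
\[ \neg\psi\in\Phi\iff\psi\notin\Phi,\qquad \psi\wedge\chi\in\Phi\iff\psi,\chi\in\Phi. \]
We write $\rk x=r$, and $\psi\in x$ for $\psi\in\Phi$. An \emph{arrow} is a triple $(x,a,y)$ where $x,y$ are points, $|\rk x-\rk y|\leq 1$ and
\begin{align*}
\psi\in y&\Rightarrow\dia a\psi\in x&&\mbox{for all }\dia a\psi\in\Sigma_{\rk x},\\
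\psi\in x&\Rightarrow\dia{\bar a}\psi\in y&&\mbox{for all }\dia{\bar a}\psi\in\Sigma_{\rk y}.
\end{align*}
Its \emph{weight} is $\rk x+\rk y$. If $|\rk x-\rk y|\leq 1$ and $w=b_1\cdots b_l$ is non-empty, a \emph{$w$-bridge} from $x$ to $y$ is a sequence of points $x=z_0,\ldots,z_l=y$ such that each $(z_{i-1},b_i,z_i)$ is an arrow and
\begin{equation}\label{eq:rank}
\rk z_i=\max(\rk x-i,\;\rk y-(l-i),\;0).
\end{equation}
Equation~\eqref{eq:rank} is automatic for $i=0$ and $i=l$, and its values at consecutive indices differ by at most one. We call $z_1,\ldots,z_{l-1}$ the \emph{inner} points. See Figure~\ref{fig:bridge}.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth]
\node (x) at (0,1.2) {$r$};
\node (z) at (1.3,0) {$r-1$};
\node (y) at (3.8,0) {$r-1$};
\draw[->] (x)--(y);
\draw[->,very thick] (x)--(z);
\draw[->,dashed] (z)--(y);
\node (x2) at (6,1.2) {$r$};
\node (z2) at (7.7,0) {$r-1$};
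\node (y2) at (9.4,1.2) {$r$};
\draw[->] (x2)--(y2);
\draw[->,dashed] (x2)--(z2);
\draw[->,dashed] (z2)--(y2);
\end{tikzpicture}
\caption{\label{fig:bridge}Ranks in a bridge for $a\leq aa$. The thin arrow is being split. The thick arrow has the same weight and the dashed ones have less.}
\end{figure}

\begin{lemma}\label{lem:weight}
Consider a bridge from $x$ to $y$ and suppose $h=\rk x+\rk y>0$.
\begin{enumerate}
\item Every inner point $z$ has $2\rk z<h$.
\item The arrows of the bridge have weight at most $h$, and at most one of them has weight $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\max(\rk x,\rk y)\geq 1$, so $h$ is $2r-1$ or $2r$. By \eqref{eq:rank} inner points have rank at most $r-1$, which gives the first part. The second is trivial if the bridge has a single arrow. Otherwise each arrow has an inner endpoint. So its weight is at most $2r-1$, with equality only if it is the first arrow and $\rk x=r$, or the last arrow and $\rk y=r$. If $\rk x=\rk y=r$ then $h=2r$ and no arrow has weight $h$. If not, only one of these two cases can occur.
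\end{proof}

We now define predicates $\ok(x)$ and $x\tl^ay$. They are meant to say that a point, or an arrow, can be given all the witnesses it needs. Let
\[ \ok(x)\Leftrightarrow\bigwedge_{j<\omega}\ok_j(x),\qquad x\tl^ay\Leftrightarrow\bigwedge_{j<\omega}x\tl^a_jy, \]
where $\ok_0(x)$ always holds, $x\tl_0^ay$ holds if and only if $(x,a,y)$ is an arrow, and
\begin{align}
x\tl^a_{j+1}y&\Leftrightarrow x\tl^a_0y\;\wedge\bigwedge_{(a\leq w)\in\Delta}x\tl^w_jy,\label{eq:arr}\\
\ok_{j+1}(x)&\Leftrightarrow\left\{\begin{array}{l}
\displaystyle\bigwedge_{(\varepsilon\leq w)\in\Delta}x\tl_j^wx\;\;\wedge\\[3ex]
\displaystyle\bigwedge_{\dia a\psi\in x}\exists y\,(\rk y=\rk x-1\wedge\psi\in y\wedge\ok_j(y)\wedge x\tl^a_jy)
\end{array}\right\}.\label{eq:ok}
\end{align}
Here $x\tl_j^wy$ means that there is a $w$-bridge from $x$ to $y$ whose inner points satisfy $\ok_j$ and whose arrows satisfy $\tl_j$. We define $x\tl^wy$ from $\ok$ and $\tl$ in the same way.

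\begin{lemma}\label{lem:basic}$\;$
\begin{enumerate}
\item\label{en:fix} The equivalences \eqref{eq:arr} and \eqref{eq:ok} remain true when the subscripts $j$ and $j+1$ are deleted.
\item\label{en:conv} $x\tl^ay$ if and only if $y\tl^{\bar a}x$.
\item\label{en:zero} If $x,y$ have rank $0$ then $\ok(x)$ and $x\tl^ay$, for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand sides are monotone in $\ok_j$ and $\tl_j$, and stage $1$ is contained in stage $0$. So the stages decrease. There are finitely many points, so the stages are eventually constant, which proves the first part. The other two parts hold at every stage, by induction. For the second, a $w$-bridge read backwards is a $\bar w$-bridge. For the third, $\Sigma_0$ contains no formula $\dia a\psi$, so points of rank $0$ are joined by arrows with every label, and $x,\ldots,x,y$ is a bridge for any non-empty word of the appropriate length.
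\end{proof}

For a world $s$ of a model, let $\tp_r(s)$ be the point $(r,\set{\psi\in\Sigma_r:s\models\psi})$.

\begin{lemma}\label{lem:sound}
In a model based on a $\Delta$-frame, $\ok(\tp_r(s))$ holds for every world $s$ and every $r\leq D$. If $(s,t)\in R_a$, $\;r,r'\leq D$ and $|r-r'|\leq 1$ then $\tp_r(s)\tl^a\tp_{r'}(t)$.
\end{lemma}

\begin{proof}
We prove both statements for $\ok_j$ and $\tl_j$, by induction on $j$. For $j=0$ they follow from the truth conditions of $\dia a$ and $\dia{\bar a}$.

Assume them for $j$. Suppose $(s,t)\in R_w$ by way of worlds $s=s_0,\ldots,s_l=t$, where $l\geq 1$, and let $|r-r'|\leq 1$. Put $r_i=\max(r-i,r'-(l-i),0)$. The points $\tp_{r_i}(s_i)$ form a bridge, and by the induction hypothesis it shows that $\tp_r(s)\tl_j^w\tp_{r'}(t)$. As the rules hold in the frame, this gives all the conjuncts of \eqref{eq:arr} and \eqref{eq:ok} that are indexed by rules. Finally, if $\dia a\psi\in\tp_r(s)$ then $r\geq 1$ and there is $t\models\psi$ with $(s,t)\in R_a$. The point $y=\tp_{r-1}(t)$ is as required in \eqref{eq:ok}.
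\end{proof}

For the converse, the predicates themselves serve as a model.

\begin{definition}\label{def:theta}
Let $X=\set{x:\ok(x)}$. For $a\in A$ let
\[ a^\theta=\set{(x,y)\in X\times X:x\tl^ay}, \]
and let a variable $p$ be true at $x\in X$ if and only if $p\in x$.
\end{definition}

\begin{lemma}\label{lem:comp}
If $X$ is non-empty then the relations $a^\theta$ make it a $\Delta$-frame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\eqref{en:conv}, $\bar a^\theta$ is the converse of $a^\theta$. Let $u\leq b_1\cdots b_l$ be in $\Delta$. Take $(x,y)\in u^\theta$, reading this as $x=y\in X$ if $u=\varepsilon$. By Lemma~\ref{lem:basic}\eqref{en:fix} there is a $b_1\cdots b_l$-bridge from $x$ to $y$ whose inner points belong to $X$ and whose arrows satisfy $\tl$. Hence $(x,y)\in b_1^\theta;\cdots;b_l^\theta$.
\end{proof}

\begin{lemma}\label{lem:truth}
For $x\in X$ and $\psi\in\Sigma_{\rk x}$, we have $x\models\psi$ if and only if $\psi\in x$.
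\end{lemma}

\begin{proof}
Use induction on $\psi$. Only the case $\psi=\dia a\chi$ needs an argument. If $(x,y)\in a^\theta$ then $\rk y\geq\rk x-1$, so $\chi\in\Sigma_{\rk y}$ and the induction hypothesis applies at $y$. If such a $y$ satisfies $\chi$ then $\chi\in y$, and $\psi\in x$ because $(x,a,y)$ is an arrow. Conversely, if $\psi\in x$ then Lemma~\ref{lem:basic}\eqref{en:fix} provides $y\in X$ with $(x,y)\in a^\theta$ and $\chi\in y$, so $x\models\psi$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\varphi$ is satisfiable in a $\Delta$-frame, it is satisfiable in one with at most $(D+1)2^{|\varphi|}$ points. With both $\Delta$ and $\varphi$ as input, satisfiability is decidable in exponential time. It is decidable in polynomial space if each letter of $A$ is the left-hand side of at most one rule.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sound}, \ref{lem:comp} and \ref{lem:truth}, $\varphi$ is satisfiable if and only if it belongs to some point $x$ of rank $D$ with $\ok(x)$. In that case it is satisfied in $X$. The number $P$ of points is at most $(D+1)2^{|\varphi|}$. The predicates are constant after $P+|A|P^2$ stages. Each stage takes time polynomial in $P$ and the input, since finding a bridge is a reachability problem in a layered graph. This proves the first two statements.

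Now suppose each letter has at most one rule. For $h>0$ we define a directed graph $\mathcal G_h$. Its vertices are the arrows of weight $h$, together with a vertex $\top$ which carries a loop. Let $\xi=(x,a,y)$ have weight $h$. If $a$ has no rule, draw an edge from $\xi$ to $\top$. If its rule is $a\leq w$, consider all $w$-bridges from $x$ to $y$ whose inner points satisfy $\ok$ and whose arrows of weight less than $h$ satisfy $\tl$. By Lemma~\ref{lem:weight}, such a bridge has at most one other arrow, of weight $h$. For each such bridge draw an edge from $\xi$ to that arrow, or to $\top$ if there is none.

\medskip\noindent
{\bf Claim:} An arrow of weight $h$ satisfies $\tl$ if and only if it starts an infinite path in $\mathcal G_h$.

If $\xi$ satisfies $\tl$ then, by Lemma~\ref{lem:basic}\eqref{en:fix}, it has an edge to $\top$ or to an arrow satisfying $\tl$. Repeating this gives an infinite path. Conversely, let $Y$ be the set of arrows that start infinite paths. They satisfy $\tl_0$. Suppose they all satisfy $\tl_j$, and let $\xi\in Y$. If the letter of $\xi$ has a rule, the first edge of an infinite path from $\xi$ comes from a bridge whose arrow of weight $h$, if it has one, is in $Y$. The inner points of that bridge satisfy $\ok_j$ and all its arrows satisfy $\tl_j$. So $\xi$ satisfies $\tl_{j+1}$, as it also does when its letter has no rule. The claim follows.

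\medskip
We describe deterministic procedures $\mathsf A_h$, deciding $\tl$ on arrows of weight $h$, and $\mathsf P_r$, deciding $\ok$ on points of rank $r$. List them as
\[ \mathsf A_0,\;\mathsf P_0,\;\mathsf A_1,\;\mathsf A_2,\;\mathsf P_1,\;\ldots,\;\mathsf A_{2D-1},\;\mathsf A_{2D},\;\mathsf P_D. \]
The first two always accept, by Lemma~\ref{lem:basic}\eqref{en:zero}. For $r>0$, $\mathsf P_r$ evaluates the right-hand side of \eqref{eq:ok}, without subscripts, by running through all candidate points and bridges. For $h>0$, $\mathsf A_h$ looks for a vertex of $\mathcal G_h$ which is reachable from its input and lies on a cycle. It tests reachability by Savitch's algorithm \cite{Sav70}, and it tests an edge by running through all bridges.

Points, arrows and bridges have descriptions of polynomial length. So a single polynomial bounds the space used by each procedure, not counting calls to the others. By Lemma~\ref{lem:weight} a procedure calls only procedures that come earlier in the list. At most $3D+2$ are therefore active at any time, and the total space is polynomial.
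\end{proof}

Taking $A=\set{a,\bar a}$ with $a\neq\bar a$ and $\Delta=\set{a\leq a^m,\;\bar a\leq\bar a^m}$, we see that $\K\oplus\D p\rightarrow\D^mp$ is in \PS.

\section{Two Density Axioms can be \ET-hard}\label{sec:exp}

We return to a single relation and to the notation of Definition~\ref{def:crit}. Both lower bounds start from a frame $G$ designed for the reduction. We have to extend it to a $\Gamma$-frame while keeping control of the short paths between its points.

\begin{lemma}\label{lem:free}
Suppose $1\notin M$. Every frame $G$ is an induced subframe of a $\Gamma_1$-frame $G^+$ with the following property. For each path $\pi$ of $G^+$ with ends in $G$, there are a path $\pi_0$ of $G$ with the same ends and non-zero $d_1,\ldots,d_j\in M$ such that $|\pi|=|\pi_0|+d_1+\cdots+d_j$ and
\begin{enumerate}
\item if $j=0$ then $\pi=\pi_0$,
\item\label{en:one} if $j=1$ then either $(0,d_1)\in\Gamma$, or $\pi_0$ has an edge $(x,y)$ such that $G$ has no path of length $1+d_1$ from $x$ to $y$.
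\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0=G$ and obtain $G_{s+1}$ from $G_s$ by attaching the following pieces. For each $(0,d)\in\Gamma$ and each point $x$, attach a cycle of length $d$ through $x$. For each $(1,1+d)\in\Gamma$ and each edge $(x,y)$ such that $G_s$ has no path of length $1+d$ from $x$ to $y$, attach such a path. All other points of a piece are new and belong to no other piece. Since $d\geq 2$, every new edge has a new endpoint. The union $G^+$ is a $\Gamma_1$-frame and $G$ is an induced subframe of it.

If a path of $G_{s+1}$ with ends in $G_s$ enters one of these pieces, it runs through the whole piece. Delete the cycle, or replace the attached path by the edge $(x,y)$. This shortens the path by the corresponding $d$. Working down through the stages we reach a path $\pi_0$ of $G$ after some number $j$ of such steps. If $j=1$, the only piece removed was attached to a point or an edge of $\pi_0$, which gives the second condition.
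\end{proof}

\begin{theorem}\label{thm:exp}
If $\Gamma$ has no critical pair and $M$ has at least two essential elements, then $\Sat(\Gamma)$ is \ET-hard, even for formulas of a fixed modal depth.
\end{theorem}

\begin{proof}
We reduce from the following problem. Given propositional formulas $\iota(\vec p)$, $\eta_1(\vec q,\vec p)$ and $\eta_2(\vec q,\vec p)$, where the tuples $\vec p,\vec q$ have equal length, are there tuples of truth values $\lambda(\sigma)$, for $\sigma\in\set{1,2}^*$, such that $\iota(\lambda(\varepsilon))$ and all $\eta_i(\lambda(\sigma),\lambda(\sigma i))$ hold? This is \ET-hard because alternating polynomial space is \ET\ \cite{CKS81}. Indeed, take a polynomial space alternating machine with binary branching that halts on every branch. Let tuples code configurations and let $\iota$ describe the initial one. Let $\eta_i$ say that $\vec q$ is universal and $\vec p$ is its $i$th successor, or $\vec q$ is existential and $\vec p$ is one of its successors, or $\vec q$ is accepting and $\vec p=\vec q$.

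Let $e_1\neq e_2$ be essential. Note that $1\notin M$, since $\nats$ has only one irreducible element. Take a new variable $t$ and put
\begin{align*}
\kappa_i&=\bigwedge_l\big((q_l\rightarrow\Box^{e_i}(t\rightarrow p_l))\wedge(\neg q_l\rightarrow\Box^{e_i}(t\rightarrow\neg p_l))\big),\\
\varphi&=\D(t\wedge\iota)\wedge\bigwedge_{i=1,2}\Box(\D^{e_i}t\rightarrow t\wedge\eta_i\wedge\kappa_i).
\end{align*}

Suppose $\varphi$ holds at a point $o$ of a $\Gamma$-frame. Choose a successor $y_\varepsilon$ of $o$ satisfying $t\wedge\iota$. Given a successor $y_\sigma$ of $o$ satisfying $t$, the inclusion $R\subseteq R^{1+e_i}$ provides a successor $y_{\sigma i}$ of $o$ with $(y_{\sigma i},y_\sigma)\in R^{e_i}$. Then $y_{\sigma i}$ satisfies $t\wedge\eta_i\wedge\kappa_i$, so the values of $\vec q$ at $y_{\sigma i}$ are those of $\vec p$ at $y_\sigma$. The values of $\vec p$ at the points $y_\sigma$ form a solution $\lambda$.

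Conversely, let $\lambda$ be a solution. Let $G$ have distinct points $o$ and $y_\sigma$, an edge from $o$ to each $y_\sigma$, and a path of length $e_i$ from $y_{\sigma i}$ to $y_\sigma$, with inner points of its own, for each $\sigma$ and $i$. By \eqref{eq:noncrit}, $G^+$ is a $\Gamma$-frame.

We claim that in $G^+$ every path of length $1+e_i$ from $o$ to $y_\sigma$ has $y_{\sigma i}$ as its second point. Apply Lemma~\ref{lem:free}. The path $\pi_0$ goes from $o$ to some $y_{\sigma i_1\cdots i_r}$ and from there to $y_\sigma$, so
\[ e_i=e_{i_1}+\cdots+e_{i_r}+d_1+\cdots+d_j. \]
As $e_i$ is irreducible, $r+j=1$. If $j=1$ then $d_1=e_i$ and $\pi_0$ is the edge $(o,y_\sigma)$. But $(0,e_i)\notin\Gamma$, and $G$ has a path of length $1+e_i$ from $o$ to $y_\sigma$, contradicting Lemma~\ref{lem:free}\eqref{en:one}. So $j=0$, $r=1$ and $i_1=i$, as claimed.

Make $t$ true at exactly the points $y_\sigma$. Give $\vec p$ the values $\lambda(\sigma)$ at $y_\sigma$, and give $\vec q$ the values $\lambda(\sigma)$ at $y_{\sigma 1}$ and $y_{\sigma 2}$. By the claim, a successor of $o$ satisfying $\D^{e_i}t$ has the form $y_{\sigma i}$, and $y_\sigma$ is the only point satisfying $t$ that it reaches in exactly $e_i$ steps. Hence $o\models\varphi$.
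\end{proof}

\section{$\K\oplus\D^2p\rightarrow\D^3p$ is not Elementary}\label{sec:tower}

In this section we assume that $\Gamma$ has a critical pair, and we fix a critical pair $(n,m)$ with $m$ least. Thus $2\leq n<m$ and $1\notin M$. The reader may like to keep $\Gamma=\set{(2,3)}$ in mind.

Think of an infinite path $\cdots\rightarrow x_2\rightarrow x_1\rightarrow x_0$ as a process, with time running against the edges. Suppose some $x_t$ has a successor $y_0$. Then $R^2\subseteq R^3$, applied repeatedly, produces a second process $\cdots\rightarrow y_2\rightarrow y_1\rightarrow y_0$ which accompanies the first from time $t$ onwards, as in Figure~\ref{fig:thread}. The second process can start others in its turn. A formula of depth $O(k)$ controls $k$ generations of processes for all time. We first show that this is enough to measure out a tower of exponentials.

\begin{figure}
\centering
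\begin{tikzpicture}[>=stealth]
\node (x0) at (8,1.4) {$x_t$};
\node (x1) at (4,1.4) {$x_{t+1}$};
\node (x2) at (0,1.4) {$x_{t+2}$};
\node (y0) at (8,0) {$y_0$};
\node (y1) at (6,0) {$y_1$};
\node (y2) at (4,0) {$y_2$};
\node (y3) at (2,0) {$y_3$};
\node (y4) at (0,0) {$y_4$};
\draw[->] (x2)--(x1); \draw[->] (x1)--(x0); \draw[->] (x0)--(y0);
\draw[->,dashed] (x1)--(y2); \draw[->,dashed] (y2)--(y1); \draw[->,dashed] (y1)--(y0);
\draw[->,dashed] (x2)--(y4); \draw[->,dashed] (y4)--(y3); \draw[->,dashed] (y3)--(y2);
\end{tikzpicture}
\caption{\label{fig:thread}The dashed edges come from two applications of $R^2\subseteq R^3$.}
\end{figure}

\begin{definition}
A \emph{nested system} of height $k$ consists of disjoint finite sets of states $Q_0,\ldots,Q_k$, an initial state $q_*\in Q_k$, relations
\[ \delta\subseteq\bigcup_{0\leq i\leq k}Q_i\times Q_i,\qquad C\subseteq\bigcup_{1\leq i\leq k}Q_i\times Q_{i-1}, \]
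and a map $\spn$ taking $Q_i$ into $Q_{i-1}$ for $1\leq i\leq k$. A \emph{run} of level $i$ is a map $\rho:\nats\rightarrow Q_i$ with $(\rho(t),\rho(t+1))\in\delta$ for all $t$. Every run of level $0$ is \emph{valid}. A run $\rho$ of level $i\geq 1$ is \emph{valid} if for every $t$ there is a valid run $\rho'$ of level $i-1$ such that
\begin{equation}\label{eq:child}
\rho'(0)=\spn(\rho(t))\quad\mbox{and}\quad(\rho(t+s),\rho'(s))\in C\mbox{ for all }s\in\nats.
\end{equation}
A \emph{solution} is a valid run starting at $q_*$.

An \emph{$N$-ruler} is a nested system that has a solution, together with a map $\out:Q_k\rightarrow\set{0,1,2,3}$ sending every solution to the word $0\,1^{N-1}\,2\,3^\omega$.
\end{definition}

A \emph{tile system} consists of a finite set $T$, a subset $S$, a tile $\tau_*\in S$ and relations $H,V\subseteq T\times T$. An \emph{$N$-tiling} is a map $\tau:\nats\rightarrow T$ with $\tau(0)=\tau_*$ such that, for all $t$,
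\[ \tau(t)\in S\Leftrightarrow N\mid t,\qquad(\tau(t),\tau(t+1))\in H,\qquad(\tau(t),\tau(t+N))\in V. \]
We think of it as a sequence of rows of length $N$.

\begin{lemma}\label{lem:tile}
From an $N$-ruler of height $k$ and a tile system we can construct a nested system of height $k+1$, with state sets $Q_0,\ldots,Q_{k-1},Q_k\times T,T$, whose solutions are exactly the $N$-tilings.
\end{lemma}

\begin{proof}
A state $(q,a)\in Q_k\times T$ behaves as $q$ did, both in its transitions and towards the level below, and $a$ stays constant along a run. On $T$ let $\delta$ be $H$, let $\tau_*$ be initial and let $\spn(a)=(q_*,a)$. Put $(b,(q,a))\in C$ if and only if both of the following hold.
\begin{itemize}
\item If $\out(q)=1$ and $a\in S$, then $b\notin S$.
\item If $\out(q)=2$ then $(a,b)\in V$, and $a\in S$ implies $b\in S$.
\end{itemize}
The valid runs starting at $(q_*,a)$ are the solutions of the ruler, paired with $a$. There is at least one, and all have the same output. So an $H$-path $\tau$ is valid if and only if, for every $t$, we have $(\tau(t),\tau(t+N))\in V$ and, when $\tau(t)\in S$, the next visit to $S$ is at time $t+N$. For $\tau(0)=\tau_*\in S$, this says that $\tau$ is an $N$-tiling.
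\end{proof}

\begin{lemma}\label{lem:ruler}
Let $N_0\geq 1$ and $N_{i+1}=N_i2^{N_i}$. An $N_k$-ruler of height $k$ can be constructed in time polynomial in $N_0$ and $k$.
\end{lemma}

\begin{proof}
For $k=0$ take a path of $N_0+2$ states with a loop at the end. For the step we use a fixed system of $64$ tiles $(s,f,b,c,v)\in\set{0,1}^4\times\set{0,1,2,3}$. The coordinates record the start of a row, membership of the first row, a bit, a carry and the output. Let $S$ be defined by $s=1$ and let $\tau_*=(1,1,0,1,0)$. Using primes for the second tile of a pair, $V$ says that $b'\equiv b+c\pmod 2$, and $H$ says that
\begin{gather*}
f'=f\wedge\neg s',\qquad f'\rightarrow\neg b',\qquad c'=s'\vee(b\wedge c),\\
v'=\begin{cases}3&\mbox{if }v\geq 2,\\ 2&\mbox{if }v<2\mbox{ and }s'\wedge b\wedge c,\\ 1&\mbox{otherwise.}\end{cases}
\end{gather*}
For each $N$ there is exactly one $N$-tiling. The bits in its row number $r\geq 0$ spell $r$ modulo $2^N$, least significant first. A carry first leaves a row at the end of row $2^N-1$, so the last coordinates spell $0\,1^{N2^N-1}\,2\,3^\omega$. Thus Lemma~\ref{lem:tile} turns an $N_i$-ruler into an $N_{i+1}$-ruler. In the course of $k$ such steps each level is multiplied by $T$ at most once, which gives the bound.
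\end{proof}

\begin{lemma}\label{lem:machine}
Fix a deterministic one-tape Turing machine that always halts. Given a non-empty input $w$ and numbers $k$ and $N_0\geq|w|+2$, we can construct in time polynomial in $N_0$ and $k$ a nested system of height $k+1$ with the following property. If the machine uses fewer than $\exp_k(N_0)$ cells on $w$, then the system has a solution if and only if $w$ is accepted.
\end{lemma}

\begin{proof}
Let $N=N_k\geq\exp_k(N_0)$. Write each configuration as a word of length $N$ over an alphabet $B$. The word starts with a marker $\#$ which occurs nowhere else in it, and the state is recorded in the scanned symbol. A halting configuration is its own successor. Let $u_0u_1\cdots$ be the concatenation of the successive configurations on input $w$, and put $u_{-1}=\#$. There is a map $g:B^3\rightarrow B$, depending only on the machine, such that $u_{t+N}=g(u_{t-1},u_t,u_{t+1})$ for all $t\geq 0$. The symbols $u_{|w|+1},\ldots,u_{N-1}$ are blank.

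A tile is a tuple $(f,a,b,c)\in\set{0,\ldots,|w|+1,\infty}\times B^3$ such that $b$ does not record the rejecting state, and $b=u_f$ if $f$ is finite. Let $S$ be defined by $b=\#$ and let $\tau_*=(0,\#,\#,u_1)$. Let $V$ say that $b'=g(a,b,c)$. Let $H$ say that $a'=b$, $\;b'=c$ and
\[ f'=\begin{cases}\infty&\mbox{if }f=\infty\mbox{ or }b'=\#,\\ \min(f+1,|w|+1)&\mbox{otherwise.}\end{cases} \]
By induction on $t$, the $b$-coordinate at position $t$ of any $N$-tiling is $u_t$. So there is no $N$-tiling if $w$ is rejected. If $w$ is accepted, the triples $(u_{t-1},u_t,u_{t+1})$ give one, with the values of $f$ dictated by $H$. Now apply Lemmas~\ref{lem:ruler} and \ref{lem:tile}.
\end{proof}

To simulate a nested system we want to use the inclusion $R^n\subseteq R^m$ on certain pairs of points only. The next lemma supplies harmless witnesses for all other pairs. Like the branch points of \cite{HS20}, its extra points witness compositions but take no part in the labelling that matters.

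\begin{lemma}\label{lem:complete}
Let $G$ be a frame and let $\mathcal A$ be a set of pairs of its points. Suppose that whenever $(x,y)\in\mathcal A$ and $G$ has a path of length $l\leq m$ from $x$ to $y$, we have $l\in\set{n,m}$ and $G$ has a path of length $m$ from $x$ to $y$. Then $G$ is an induced subframe of a $\Gamma$-frame in which, for $(x,y)\in\mathcal A$, every path of length $m$ from $x$ to $y$ lies in $G$.
\end{lemma}

\begin{proof}
Start with $G^+$ from Lemma~\ref{lem:free} and call its points \emph{old}. Add new points and edges as follows.
\begin{itemize}
\item For each pair of old points $(x,y)\notin\mathcal A$, a path $x\rightarrow z^{xy}_1\rightarrow\cdots\rightarrow z^{xy}_{m-1}\rightarrow y$.
\item A path $g_1\rightarrow\cdots\rightarrow g_m$, with edges $x\rightarrow g_1$ and $g_m\rightarrow x$ for every old $x$.
\item Edges $u\rightarrow u$, $\;u\rightarrow g_2$ and $g_{m-1}\rightarrow u$ for every new point $u$.
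\end{itemize}
Let $R$ be the resulting relation, and say that $z^{xy}_i$ and $g_i$ have index $i$.

\medskip\noindent
{\bf Claim 1:} If $(x,y)\in\mathcal A$, every path of length at most $m$ from $x$ to $y$ lies in $G^+$.

Consider a path of length at least $2$ whose ends are old and whose inner points are all new. Its first inner point has index $1$, its last has index at least $m-1$, and no edge between new points raises the index by more than one. So its length is at least $m$. If the length is $m$, the indices are $1,\ldots,m-1$ in order and the last inner point is some $z^{x'y'}_{m-1}$. For $2\leq i\leq m-1$, the only predecessor of $z_i^{x'y'}$ with index $i-1$ is $z_{i-1}^{x'y'}$. Hence the path runs from $x'$ to $y'$, and $(x',y')\notin\mathcal A$. This proves Claim~1.

\medskip\noindent
{\bf Claim 2:} $R^m$ contains every pair outside $\mathcal A$, and $R^l$ contains every pair when $l>m$.

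Let $x,y$ be old and $u,u'$ new, and recall that $m\geq 3$. The paths
\[ x\,g_1\cdots g_{m-1}\,u,\qquad u\,g_2\cdots g_m\,y,\qquad u\,g_2\cdots g_{m-1}\,u',\qquad x\,g_1\cdots g_m\,y \]
have lengths $m$, $m$, $m-1$ and $m+1$. Each can be lengthened at will using a loop. Together with the paths through the points $z^{xy}_i$, this proves Claim~2.

\medskip
We have a $\Gamma_1$-frame, because $G^+$ is one, new points have loops, and each new edge has a new endpoint. By \eqref{eq:noncrit} it remains to check $R^{n'}\subseteq R^{m'}$ for critical $(n',m')$. Here $m'\geq m$. By Claim~2 we need only consider the case where $m'=m$ and $(x,y)\in R^{n'}\cap\mathcal A$. Claim~1 and Lemma~\ref{lem:free} give a path of length at most $n'$ from $x$ to $y$ in $G$, so $(x,y)\in R^m$ by hypothesis.

Finally, take a path of length $m$ from $x$ to $y$, where $(x,y)\in\mathcal A$. It lies in $G^+$ by Claim~1. If it does not lie in $G$, Lemma~\ref{lem:free} gives a path in $G$ with the same ends and length $l<m$, where $m-l\in M$. By hypothesis $l=n$, which is impossible as $(n,m)$ is critical.
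\end{proof}

\begin{definition}\label{def:formula}
Let $\mathcal N$ be a nested system of height $k$. Put
\[ \alpha=n-1,\qquad\beta=m-1,\qquad e=m-n,\qquad\ell_i=me\,\alpha^i\beta^{k-i}\quad(0\leq i\leq k). \]
One step of a run of level $i$ will occupy $\ell_i$ edges. For $i\geq 1$, the number $L_i=\ell_i/\alpha=\ell_{i-1}/\beta$ is an integer and $L_i\geq m$.

The \emph{colours} are $o_0,\ldots,o_{n-1}$, a spare colour $*$, and $[i,p]$ for $0\leq i\leq k$, where $p$ is an integer taken modulo $\ell_i$. The \emph{prescribed words} are the following words of $m+1$ colours, for $j\in\nats$ and $1\leq i\leq k$:
\begin{align*}
w_j&=o_0\cdots o_{n-1}\;[k,ej+e]\;[k,ej+e-1]\cdots[k,ej],\\
w_{i,j}&=[i,\alpha j+\alpha]\;[i-1,\beta j+\beta]\;[i-1,\beta j+\beta-1]\cdots[i-1,\beta j].
\end{align*}
There are finitely many, and each is determined by its first and last colours. These form an \emph{active} pair of colours.

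Use the colours and the states of $\mathcal N$ as propositional variables. Let $\gamma$ be the conjunction of the following formulas.
\begin{enumerate}\renewcommand{\theenumi}{\Roman{enumi}}
\item\label{c:one} Exactly one colour is true and exactly one state is true.
\item\label{c:word} $\neg(c_0\wedge\D(c_1\wedge\cdots\wedge\D c_m)\cdots)$, whenever $(c_0,c_m)$ is active and the word $c_0\cdots c_m$ is not prescribed.
\item\label{c:run} $\neg([i,p+1]\wedge q'\wedge\D([i,p]\wedge q))$, whenever $\ell_i\nmid p+1$ and $q\neq q'$, or $\ell_i\mid p+1$ and $(q,q')\notin\delta$.
\item\label{c:comp} $\neg([i,0]\wedge q\wedge\D([i-1,0]\wedge q'))$, whenever $i\geq 1$ and $(q,q')\notin C$.
\item\label{c:spawn} $[i,0]\wedge q\rightarrow\D([i-1,0]\wedge\spn(q))$, whenever $i\geq 1$ and $q\in Q_i$.
\end{enumerate}
Finally let
\[ \varphi_{\mathcal N}=o_0\wedge\D^n([k,0]\wedge q_*)\wedge\bigwedge_{d\leq(k+1)m}\Box^d\gamma. \]
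\end{definition}

This formula has modal depth $(k+2)m$. For fixed $\Gamma$ it can be written down in time polynomial in $m^k$ and the size of $\mathcal N$.

\begin{lemma}\label{lem:forward}
If $\varphi_{\mathcal N}\in\Sat(\Gamma)$ then $\mathcal N$ has a solution.
\end{lemma}

\begin{proof}
Let $\varphi_{\mathcal N}$ hold at $o$. An \emph{$i$-thread} is a sequence $x_0,x_1,\ldots$ such that the state of $x_0$ is in $Q_i$ and, for all $p$, the point $x_p$ has colour $[i,p]$, is reachable from $o$ in at most $(k-i+1)m$ steps, and is a successor of $x_{p+1}$. By \eqref{c:run}, the states of the points $x_{t\ell_i}$ form a run $\rho$ of level $i$.

We show by induction on $i$ that $\rho$ is valid. There is nothing to prove for $i=0$. Let $i\geq 1$ and fix $t$. By \eqref{c:spawn}, $x_{t\ell_i}$ has a successor $y_0$ with colour $[i-1,0]$ and state $\spn(\rho(t))$. Suppose $y_0,\ldots,y_{\beta j}$ have been chosen, where $y_{\beta j}$ has colour $[i-1,\beta j]$ and is a successor of $x_{t\ell_i+\alpha j}$. Then
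\[ (x_{t\ell_i+\alpha j+\alpha},\;y_{\beta j})\in R^{\alpha+1}=R^n\subseteq R^m. \]
Take a path of length $m$ between these points. It stays within $(k-i+2)m\leq(k+1)m$ steps of $o$, so by \eqref{c:one} and \eqref{c:word} its colours spell $w_{i,j}$. Name its inner points $y_{\beta j+\beta},\ldots,y_{\beta j+1}$, in order, and continue. The result is an $(i-1)$-thread, and its run $\rho'$ is valid by the induction hypothesis. Taking $j=sL_i$ shows that $y_{s\ell_{i-1}}$ is a successor of $x_{(t+s)\ell_i}$. So \eqref{eq:child} holds by \eqref{c:comp}, and $\rho$ is valid.

It remains to find a $k$-thread starting in state $q_*$. There is $x_0$ with colour $[k,0]$, state $q_*$ and $(o,x_0)\in R^n$. Given $x_{ej}$ of colour $[k,ej]$ with $(o,x_{ej})\in R^n$, take a path of length $m$ from $o$ to $x_{ej}$. Its colours spell $w_j$. Name its last $e+1$ points $x_{ej+e},\ldots,x_{ej}$. Then $(o,x_{ej+e})\in R^n$, and we can continue.
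\end{proof}

\begin{lemma}\label{lem:back}
If $\mathcal N$ has a solution then $\varphi_{\mathcal N}\in\Sat(\Gamma)$.
\end{lemma}

\begin{proof}
For each sequence $\sigma$ of at most $k$ natural numbers, choose a valid run $\rho_\sigma$ of level $k-|\sigma|$. Do this so that $\rho_\varepsilon$ is a solution and $\rho_{\sigma t}$ witnesses \eqref{eq:child} for $\rho_\sigma$ at time $t$. Let $G$ have points $o_0,\ldots,o_{n-1}$, each being its own colour, and points $(\sigma,p)$ for $p\in\nats$. Writing $i=k-|\sigma|$, give $(\sigma,p)$ the colour $[i,p]$ and the state $\rho_\sigma(\lfloor p/\ell_i\rfloor)$. For all $j,p,t\in\nats$ there are edges
\begin{align*}
&o_0\rightarrow\cdots\rightarrow o_{n-1}\rightarrow(\varepsilon,ej),\\
&(\sigma,p+1)\rightarrow(\sigma,p)&&\mbox{(thread edges)},\\
&(\sigma,t\ell_i+\alpha j)\rightarrow(\sigma t,\beta j)&&\mbox{(links, when $i\geq 1$)}.
\end{align*}
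Let $\mathcal A$ be the set of pairs of points whose pair of colours is active. Consider a path of length at most $m$ from $x$ to $y$, where $(x,y)\in\mathcal A$.

If $x=o_0$ then $y=(\varepsilon,ej)$ for some $j$, because $e$ divides $\ell_k$. The paths from $x$ to $y$ have lengths $n,n+e,n+2e,\ldots$, one of each. The one of length $n+e=m$ spells $w_j$.

Otherwise $x$ and $y$ have colours $[i,\alpha j+\alpha]$ and $[i-1,\beta j]$, for some $i,j$. The path consists of $a$ thread edges, then a link $(\sigma,t\ell_i+\alpha j')\rightarrow(\sigma t,\beta j')$, then $b$ thread edges, where $a+b<m$. Comparing colours,
\[ \alpha j'+a\equiv\alpha j+\alpha\pmod{\alpha L_i},\qquad\beta j'-b\equiv\beta j\pmod{\beta L_i}. \]
So $a=\alpha a'$ and $b=\beta b'$ for natural numbers $a',b'$ with $a'+b'\equiv 1\pmod{L_i}$. As $a'+b'<m\leq L_i$, we get $a'+b'=1$. If $b'=1$, the path has length $m$ and spells $w_{i,j}$. If $a'=1$, it has length $n$. In that case the link from $x$ to $(\sigma t,\beta j'+\beta)$, followed by $\beta$ thread edges, is a path of length $m$ from $x$ to $y$.

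Thus Lemma~\ref{lem:complete} applies. In the $\Gamma$-frame it provides, give the colour $*$ to all points outside $G$, and the state $q_*$ to all points that have no state yet. Then \eqref{c:one} holds everywhere. A path of length $m$ whose ends have an active pair of colours lies in $G$, and we have just seen that it spells a prescribed word. So \eqref{c:word} holds.

Since $G$ is an induced subframe, \eqref{c:run} concerns thread edges only, and it holds because each $\rho_\sigma$ is a run. An edge from colour $[i,0]$ to colour $[i-1,0]$ is a link with $j=sL_i$ for some $s$. Its ends have states $\rho_\sigma(t+s)$ and $\rho_{\sigma t}(s)$, so \eqref{c:comp} holds. The links with $j=0$ give \eqref{c:spawn}. Hence $\gamma$ is true everywhere, and $\varphi_{\mathcal N}$ is true at $o_0$.
\end{proof}

\begin{theorem}\label{thm:tower}
If $\Gamma$ has a critical pair then $\Sat(\Gamma)$ is \TW-hard. For each $k$ it is $k$-\ES-hard under polynomial time reductions, even for formulas of modal depth $(k+3)m$.
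\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:machine}, \ref{lem:forward} and \ref{lem:back}. For a machine using space $\exp_k(f(|w|))$, with $k$ fixed and $f$ a polynomial, take $N_0=f(|w|)+|w|+2$. The nested system has height $k+1$ and its formula is computed in polynomial time. For a machine using space $\exp_{f(|w|)}(1)$ with $f$ elementary, take $k=f(|w|)$ and $N_0=|w|+2$. The formula is then computed in elementary time. Every problem in \TW\ is decided by such a machine.
\end{proof}

\section{Complexity and Size of Models}

We can now treat every set $\Gamma$. Each of the three possible complexities occurs with at most two axioms.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of pairs $(n,m)$ with $0\leq n<m$. Then $\Sat(\Gamma)$ is complete for the class shown in the following table.
\begin{center}
\begin{tabular}{ll|l|l}
critical pairs&essential elements&class&example\\
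\hline
none&at most one&\PS&$\set{(1,2)}$\\
none&at least two&\ET&$\set{(1,3),(1,4)}$\\
at least one&any number&\TW&$\set{(2,3)}$
\end{tabular}
\end{center}
In the first two cases every $\varphi\in\Sat(\Gamma)$ is satisfied in a $\Gamma$-frame of size $2^{O(|\varphi|)}$. In the third case there is no elementary bound on the size needed.
\end{theorem}

\begin{proof}
Suppose there is no critical pair. Let $\Gamma'\subseteq\Gamma$ consist of the pairs $(0,e)\in\Gamma$ and the pairs $(1,1+e)$ with $e$ essential. A $\Gamma'$-frame satisfies $R\subseteq R^{1+e}$ for every irreducible $e$, hence for every $e\in M$. So it is a $\Gamma$-frame. Apply Theorem~\ref{thm:upper} with two letters $a\neq\bar a$ and the rules $a^n\leq a^m$ and $\bar a^n\leq\bar a^m$ for $(n,m)\in\Gamma'$. This gives the upper bounds in the first two rows and the bound on the size of models.

Every reflexive frame is a $\Gamma$-frame, so the logic of $\Gamma$-frames lies between $\K$ and $\mathbf{S4}$. All normal logics in that interval are \PS-hard \cite{Lad77}. The other two lower bounds are Theorems~\ref{thm:exp} and \ref{thm:tower}.

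For the last upper bound, search through all models of the size given by Proposition~\ref{prop:size} below. That size is bounded by a tower of exponentials of height $O(|\varphi|)$, and so is the time taken by the search. If there were an elementary bound on the size, the search would take elementary time, contradicting Theorem~\ref{thm:tower} and the space hierarchy theorem.
\end{proof}

The finite model property is due to Knudstorp \cite{Knu25}. We include a short argument, based on Fine's normal forms \cite{Fin75}, only because we need an explicit bound.

\begin{proposition}\label{prop:size}
Let $\varphi\in\Sat(\Gamma)$ have $v$ variables and modal depth $D$. Put $c_0=2^v$ and $c_{r+1}=2^{v+c_r}$. Then $\varphi$ is satisfied in a $\Gamma$-frame with at most $c_0+\cdots+c_D$ points.
\end{proposition}

\begin{proof}
Take a model of $\varphi$ on a $\Gamma$-frame $(W,R)$. Let $x\sim_0y$ if $x,y$ agree on the variables of $\varphi$. Let $x\sim_{r+1}y$ if $x\sim_0y$ and their successors meet the same $\sim_r$-classes. Then $\sim_r$ has at most $c_r$ classes, is refined by $\sim_{r+1}$, and preserves the subformulas of $\varphi$ of depth at most $r$.

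For $r\leq D$ write $x^r$ for the pair consisting of $r$ and the $\sim_r$-class of $x$. These pairs are the new points, and variables keep their values. Put an edge from $x^r$ to $y^l$ if $r=0$, or if $l\geq r-1\geq 0$ and $x$ has a successor $y'\sim_{r-1}y$. By induction on $\psi$, a subformula $\psi$ of depth at most $r$ holds at $x^r$ if and only if it holds at $x$. By induction on $i\leq r$, if there is a path of length $i$ from $x^r$ to $y^l$, then
\begin{equation}\label{eq:lift}
l\geq r-i\quad\mbox{and}\quad(x,y')\in R^i\mbox{ for some }y'\sim_{r-i}y.
\end{equation}

Now let $(n,m)\in\Gamma$ and take a path of length $n$ from $x^r$ to $y^l$. If $r\geq m$, then \eqref{eq:lift} and $R^n\subseteq R^m$ give an $R$-path $x=x_0,\ldots,x_m$ with $x_m\sim_{r-n}y$. So $x_0^r,x_1^{r-1},\ldots,x_{m-1}^{r-m+1},y^l$ is a path of length $m$.

If $r<m$, there is an $R$-path $x=x_0,\ldots,x_r$. This follows from \eqref{eq:lift} with $i=r$ when $r\leq n$, and from \eqref{eq:lift} with $i=n$ and $R^n\subseteq R^m$ otherwise. Then $x_0^r,\ldots,x_r^0$ is a path. Its last point has an edge to every point, itself included, so it extends to a path of length $m$ ending at $y^l$.
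\end{proof}

\section{Converse and Several Modalities}

Theorem~\ref{thm:upper} covers more than we needed for the classification. It gives polynomial space for dense frames in the tense language, and for symmetric dense frames if we take $a=\bar a$. Seriality may be added by the rule $\varepsilon\leq a\bar a$. The weak density of \cite{BG25} is also given by a single rule and its converse. On the other hand, Proposition~\ref{prop:size} depends on the points of rank $0$ having edges to all other points, and this is no longer harmless when a formula can look backwards.

\begin{problem}
Is satisfiability in the tense language decidable over frames with $R^2\subseteq R^3$?
\end{problem}

\begin{problem}
Over an arbitrary alphabet, for which finite sets of rules $\Delta$ is satisfiability \ET-hard? Is it in \PS\ in all other cases?
\end{problem}

\end{document}
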